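# The classification of polynomial diffusions on the matrix simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Li constructed two families of diffusions on the complex matrix simplex that are reversible for matrix Dirichlet measures and have polynomial eigenfunctions, and left open the description of all such diffusions. We solve the underlying boundary equation for any number of real or complex matrices of any size. We determine all possible drifts, and show that the measure of a polynomial model must be a matrix Dirichlet measure. For real matrices, and for complex matrices of size at most two, Li's families generate the whole cone of diffusion coefficients. For larger complex matrices there are new models outside the cone they generate, and recognizing the full cone is coNP-hard.

## 1. Introduction

### 1.1 Setting

Fix $\mathbb F\in\{\mathbb R,\mathbb C\}$, $d\ge1$ and $m\ge2$. Let $H$ be the real vector space of Hermitian $d\times d$ matrices over $\mathbb F$, and $\mathfrak k$ that of traceless skew-Hermitian ones. We write $\|\cdot\|$ for the Hilbert–Schmidt norm. Put
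$$E=\Big\{Z\in H^m:\sum_pZ_p=I\Big\},\qquad \Delta=\{Z\in E: Z_1,\dots,Z_m\ge0\}.$$
The *matrix simplex* $\Delta$ is the set $\Delta_{m-1,d}$ of [Li]. Its interior in $E$ is $\Delta^\circ$.

Let $D_p=\det Z_p$. Classically, $\rho_a=\prod_pD_p^{a_p-1}$ is integrable on $\Delta$ exactly when all $a_p>0$. Normalizing it gives the *matrix Dirichlet measure* $\mu_a$.

Through the pairing $\sum_p\operatorname{tr}(\xi_pZ_p)$, covectors on $E$ are tuples $\xi\in H^m$ modulo constant tuples $(\zeta,\dots,\zeta)$. We write $\iota_p\zeta$ for the tuple with $\zeta$ in place $p$ and zeros elsewhere.

A *cometric* is a field $\Gamma_Z$ of symmetric bilinear forms on covectors, polynomial of degree at most two in $Z$. We write $\Gamma_Z(\xi)=\Gamma_Z(\xi,\xi)$ and $\Gamma(f,g)=\Gamma(df,dg)$, and denote the vector field $\Gamma(f,\cdot)$ by $\nabla^\Gamma f$. A cometric is *nonnegative* if it is positive semidefinite on $\Delta$, and *elliptic* if it is positive definite on $\Delta^\circ$. It is *admissible* if
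$$\Gamma_Z(\iota_p(vv^*),\cdot)=0\quad\text{whenever } Z\in\Delta,\ v\in\mathbb F^d,\ Z_pv=0.\tag{1}$$
This is equivalent to the *boundary equation* of [BOZ, Li], which asks that each $\nabla^\Gamma\log D_p$ be affine (see §5).

A *polynomial operator* is a differential operator $L=\sum\Gamma^{ij}\partial_i\partial_j+\sum b^i\partial_i$ on $E$, with $\Gamma$ a cometric and $b$ affine. It does not raise degrees, so $e^{tL}$ is defined on polynomials. We say that $L$ *generates a diffusion on* $\Delta$ if $e^{tL}$ extends to the semigroup of a Feller process on $\Delta$ with continuous paths.

A *polynomial model* is a pair $(\Gamma,\mu)$ with the following properties: $\Gamma$ is elliptic; $\mu$ is a probability measure with a smooth positive density $\rho$ on $\Delta^\circ$; and $Lf=\rho^{-1}\operatorname{div}(\rho\nabla^\Gamma f)$ is a polynomial operator, symmetric on polynomials in $L^2(\mu)$.

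For $Z\in E$ and a covector $\xi$, set $M=\sum_pZ_p\xi_p$ and
$$\begin{aligned}
W_{pq}&=\operatorname{tr}\big(Z_p(\xi_p-\xi_q)Z_q(\xi_p-\xi_q)\big),\\
N&=\sum_p\xi_pZ_p\xi_p-M^*M=\sum_p(\xi_p-M)^*Z_p(\xi_p-M),\\
K&=M-M^*=\sum_p[Z_p,\xi_p]\in\mathfrak k.
\end{aligned}$$
These do not depend on the representative of $\xi$. On $\Delta$ we have $W_{pq}\ge0$ and $N\ge0$. Given real numbers $c_{pq}=c_{qp}$ for $p\ne q$, a matrix $A\in H$ and a real quadratic form $B$ on $\mathfrak k$, define
$$\Gamma^{c,A,B}_Z(\xi)=\sum_{p<q}c_{pq}W_{pq}+\operatorname{tr}(AN)+B(K).\tag{2}$$

### 1.2 Previous results

For $d=1$, the polynomial diffusions on $\Delta$ were classified by Filipović and Larsson [FL]; see also [CLS] and [Li, §3].

For general $d$ and $\mathbb F=\mathbb C$, the main theorems of Li [Li, §§4.2–4.3] extend Doumerc's matrix Jacobi processes [D]. In our notation they say that $(\Gamma,\mu_a)$ is a polynomial model in two cases:

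* $\Gamma=\Gamma^{c,0,0}$, where $c\ge0$ and the graph $\{pq:c_{pq}>0\}$ on $\{1,\dots,m\}$ is connected;
* $\Gamma=\Gamma^{0,A,B}$, where $A$ and $B$ are positive definite.

We call $\{\Gamma^{c,A,B}:c\ge0,\ A\ge0,\ B\ge0\}$ *Li's cone*. The description of all solutions of the boundary equation is explicitly left open in [Li, §4.1], even under an additional ansatz.

Orthogonal polynomials on $\Delta$ have recently been studied by Kuijper [K]. Parametrizations are known for affine processes on matrix cones [CFMT, CKMT], and for polynomial diffusions on balls and spheres [LP], the latter up to a positivity constraint. I know of no previous classification on $\Delta$ for $d\ge2$.

### 1.3 New results

**Theorem 1 (boundary equation).** *The admissible cometrics are exactly the $\Gamma^{c,A,B}$. The only linear relation among them is*
$$\sum_{p<q}W_{pq}=\operatorname{tr}N+\tfrac12\|K\|^2.\tag{3}$$
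*They therefore form a space of dimension $\binom m2-1+\dim H+\binom{\dim\mathfrak k+1}{2}$.*

By (3), every admissible cometric has a unique representation (2) with $\min_{p\ne q}c_{pq}=0$. We call it *normalized*.

Let $\Sigma\subset\mathfrak k$ be the set of matrices whose spectrum, with multiplicities, is invariant under $\lambda\mapsto-\lambda$. If $\mathbb F=\mathbb R$ or $d\le2$, then $\Sigma=\mathfrak k$.

**Theorem 2 (positivity).** *Let $\Gamma=\Gamma^{c,A,B}$ be normalized.*

1. *If $\Gamma$ is nonnegative, then $A\ge0$, and $B\ge0$ on $\Sigma$.*
2. *If $\mathbb F=\mathbb R$ or $d\le2$, then $\Gamma$ is nonnegative if and only if $A\ge0$ and $B\ge0$.*
3. *In all cases, a nonnegative $\Gamma$ is elliptic if and only if $A$ is positive definite or the graph $\{pq:c_{pq}>0\}$ is connected.*

The remaining cases behave differently. Put $R=\operatorname{tr}N+\sum_{2\le p<q}W_{pq}$.

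**Theorem 3 (new complex models).** *Let $\mathbb F=\mathbb C$, $d\ge3$ and $m\ge2$.*

1. *If $B>0$ on $\Sigma\setminus\{0\}$, then $\lambda R+B(K)$ is elliptic for all large $\lambda$.*
2. *The cometric $32R+\|K\|^2-\frac53|K_{11}|^2$ is admissible and elliptic, and lies outside Li's cone.*
3. *For each fixed $m$, it is coNP-hard to decide, given $d$ and rational parameters $(c,A,B)$, whether $\Gamma^{c,A,B}$ is nonnegative.*

For an admissible $\Gamma=\Gamma^{c,A,B}$, define affine vector fields $X_1,\dots,X_m$ on $E$ by their components
$$(X_p)_q=-c_{pq}Z_q-\tfrac12(AZ_q+Z_qA)\quad(q\ne p),\qquad (X_p)_p=-\sum_{q\ne p}(X_p)_q.\tag{4}$$
For $a\in\mathbb R^m$, define the polynomial operator
$$L_af=\operatorname{div}\nabla^\Gamma f+\sum_p(a_p-1)X_pf.$$
Call an affine vector field $Y$ on $E$ *inward* if $v^*Y_p(Z)v\ge0$ whenever $Z\in\Delta$ and $Z_pv=0$.

**Theorem 4 (all polynomial diffusions).** *A polynomial operator $L$ generates a diffusion on $\Delta$ if and only if its cometric is a nonnegative $\Gamma^{c,A,B}$ and $L=L_0+Y$ with $Y$ inward.*

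**Theorem 5 (all polynomial models).** *The polynomial models on $\Delta$ are exactly the pairs $(\Gamma^{c,A,B},\mu_a)$ with $\Gamma^{c,A,B}$ elliptic and all $a_p>0$.*

When $\mathbb F=\mathbb R$ or $d\le2$, Theorem 2 makes the parameter ranges explicit. When $\mathbb F=\mathbb C$ and $d\ge3$, nonnegativity remains a constraint on $(c,A,B)$, which we do not put in closed form. Theorem 3 shows that the necessary condition on $B$ is sharp up to closure. It also shows that there is no polynomial-time criterion unless P = NP.

## 2. Two algebraic statements

The first statement is known from the theory of affine processes [CFMT, CKMT]. We include a short proof, which needs no positivity.

**Lemma 6.** *Let $x\mapsto Q_x$ be a linear map from $H$ to the symmetric bilinear forms on $H$. Suppose that $Q_x(vv^*,\cdot)=0$ whenever $xv=0$. Then $Q_x(\xi,\eta)=\operatorname{Re}\operatorname{tr}(A\xi x\eta)$, where $A\in H$ is determined by $Q_x(I,I)=\operatorname{tr}(Ax)$.*

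*Proof.* The stated form satisfies the hypothesis. Subtracting it, we may assume $Q_x(I,I)=0$ for all $x$.

Write $x=\sum\lambda_iP_i$, with rank-one orthogonal projections $P_i$ summing to $I$. Since $Q_{P_i}(P_j,\cdot)=0$ for $i\ne j$,
$$Q_I(x,x)=\sum_i\lambda_i^2Q_{P_i}(P_i,P_i)=\sum_i\lambda_i^2Q_{P_i}(I,I)=0.$$
Hence $Q_I=0$, and so $Q_x(x,\cdot)=\sum_i\lambda_i^2Q_I(P_i,\cdot)=0$. The trilinear form $Q_x(\xi,\eta)$ is thus skew in $(x,\xi)$ and symmetric in $(\xi,\eta)$. Such a form is zero. ∎

The next proposition is the main algebraic step. It is akin to the decomposability theorems for quadratic Killing tensors in [NN, MNN], which we do not use.

**Proposition 7.** *Let $f(x,\xi)$ be a real form on $H\times H$, homogeneous of degree two in each variable. Suppose that*
$$f(x,\xi+z)=f(x,\xi)\quad\text{whenever }[x,z]=0.$$
*Then $f(x,\xi)=B([x,\xi])$ for a quadratic form $B$ on $\mathfrak k$.*

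*Proof.* Let $F(x,y;\xi,\eta)$ be the four-linear form, symmetric in each pair, with $F(x,x;\xi,\xi)=f(x,\xi)$. The hypothesis says
$$F(x,x;z,\eta)=0\quad\text{whenever }[x,z]=0.\tag{5}$$
Differentiating $F(x,x;x,\eta)=0$ gives
$$F(x,x;y,\eta)=-2F(x,y;x,\eta).\tag{6}$$
Taking $\eta=y$ shows that $f(x,y)=f(y,x)$. Hence $F(x,y;\xi,\eta)=F(\xi,\eta;x,y)$.

Let $\mathfrak a\subset H$ be the space of diagonal matrices. For $\alpha=(i,j)$ with $i<j$, let $H_\alpha\subset H$ consist of the matrices supported on the entries $(i,j)$ and $(j,i)$, and put $\alpha(h)=h_{ii}-h_{jj}$ for $h\in\mathfrak a$. Then $H=\mathfrak a\oplus\bigoplus_\alpha H_\alpha$, and $\ker\alpha$ commutes with $H_\alpha$. We write $x_\alpha$ for the component of $x$ in $H_\alpha$.

*Step 1. If $\mathbb F=\mathbb C$, we may assume that $f$ is invariant under the diagonal unitary group $\mathbb T$.*

The compact group $PU(d)$ acts by simultaneous conjugation on the space of forms satisfying the hypothesis. It preserves the subspace of forms $B([x,\xi])$, which therefore has an invariant complement.

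Every nonzero finite-dimensional representation of $PU(d)$ has a nonzero $\mathbb T$-fixed vector. This is the standard fact that $0$ is a weight whenever the highest weight lies in the root lattice; for a real representation, complexify and take real or imaginary parts. So if the proposition holds for $\mathbb T$-invariant forms, the complement is zero.

*Step 2. We may assume that $F(h,h';\cdot,\cdot)=0$ for all $h,h'\in\mathfrak a$.*

By (5), $F(h,h;\xi,\eta)=0$ for $\xi\in\mathfrak a$. If $\xi\in H_\alpha$ and $\eta\in H_\gamma$ with $\alpha\ne\gamma$, the quadratic form $h\mapsto F(h,h;\xi,\eta)$ vanishes on $\ker\alpha$ and on $\ker\gamma$. It is therefore a multiple of $\alpha(h)\gamma(h)$. If $\xi\in H_\alpha$, then $f(h,\xi)=f(\xi,h)$ is unchanged when an element of $\ker\alpha$ is added to $h$. It is therefore a multiple of $\alpha(h)^2$.

Since $[h,\xi]_{ij}=\alpha(h)\xi_{ij}$, we get $f(h,\xi)=B_0([h,\xi])$ for a unique quadratic form $B_0$ in the off-diagonal entries. By uniqueness, $B_0$ is $\mathbb T$-invariant in the complex case. Subtract $B_0([x,\xi])$ from $f$.

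*Step 3. We have $F(h,\cdot;\cdot,\cdot)=0$ for all $h\in\mathfrak a$.*

Suppose that $h\in\mathfrak a$ commutes with $\xi$, and let $\kappa\in\mathfrak k$. Apply (5) to the conjugates of $h$ and $\xi$ by $e^{s\kappa}$, and differentiate at $s=0$. By Step 2 this gives
$$F(h,[\kappa,h];\xi,\eta)=0.$$
If $\alpha(h)\ne0$, every $y\in H_\alpha$ has the form $[\kappa,h]$. By continuity in $h$, we obtain for all $y\in H_\alpha$ and $\eta\in H$:

* (i) $F(h,y;\xi,\eta)=0$ if $\xi\in\mathfrak a$;
* (ii) $F(h,y;\xi,\eta)=0$ if $\xi\in H_\gamma$, $\gamma\ne\alpha$ and $\gamma(h)=0$.

It remains to treat $y\in H_\alpha$, $\xi\in H_\gamma$, $\eta\in H_\delta$. If $\alpha,\gamma,\delta$ are distinct, the linear form $h\mapsto F(h,y;\xi,\eta)$ vanishes on the distinct hyperplanes $\ker\gamma$ and $\ker\delta$, so it is zero. Suppose then that at least two of the indices coincide.

In the complex case, choose a diagonal sign matrix whose conjugation acts by $-1$ on the space with the remaining index. It fixes $h$ and multiplies the other two arguments by a common sign. By $\mathbb T$-invariance the value is zero.

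In the real case, write $H_\alpha=\mathbb Ry_\alpha$. By (6) and the symmetries of $F$,
$$F(h,y_\alpha;y_\gamma,y_\gamma)=-2F(h,y_\gamma;y_\alpha,y_\gamma).$$
If $\alpha=\gamma$, this forces both sides to vanish. If $\alpha\neq\gamma$, then by (ii) the left side vanishes on $\ker\gamma$ and the right side on $\ker\alpha$, so both vanish identically. This covers all cases.

*Step 4. Conclusion.*

By Step 3, $F(x,x;\cdot,\cdot)=F(x+h,x+h;\cdot,\cdot)$ for $h\in\mathfrak a$. The kernel of this bilinear form contains $\mathfrak a$, and by (5) it contains $(x+sh)^2$ and $(x+sh)^3$ for all real $s$. It therefore contains $hx+xh$ and $h^2x+hxh+xh^2$ for all $h\in\mathfrak a$, and hence $hxh$. Polarizing in $h$ shows that it contains every $x_\alpha$.

In the real case, $\mathfrak a$ and the $x_\alpha$ span $H$ for generic $x$. Hence $f=0$, and we are done.

In the complex case, $f$ depends only on the pairs $(x_{ij},\xi_{ij})$ with $i<j$. For each pair separately, $f$ is invariant under $\xi_{ij}\mapsto\xi_{ij}+sx_{ij}$ for real $s$. By symmetry it is also invariant under $x_{ij}\mapsto x_{ij}+s\xi_{ij}$. These shears generate $SL_2(\mathbb R)$.

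Put $J_{ij}(x,\xi)=\operatorname{Im}(x_{ij}\xi_{ji})$. When $J_{ij}\ne0$, the group $SL_2(\mathbb R)$ moves the pair $(x_{ij},\xi_{ij})$ to $(1,-\mathrm iJ_{ij})$. By continuity, $f(x,\xi)=q(J(x,\xi))$ everywhere, for a quadratic form $q$ on real antisymmetric matrices.

For generic $x$, the map $J(x,\cdot)$ is onto, so (5) gives $J(x,x^2)\in\ker q$. By continuity this holds for all $x$. Take $x$ supported on a triangle, with $x_{ij}=x_{jk}=1$ and $x_{ki}=\mathrm i$. Then $J(x,x^2)$ is supported on the same triangle, with $J_{ij}=J_{jk}=J_{ki}=1$.

These matrices span the antisymmetric matrices with zero row sums. Thus $q(J)$ is a quadratic form in the row sums of $J$. Since $[x,\xi]_{ii}=2\mathrm i\sum_jJ_{ij}$, the proposition follows. ∎

## 3. Proof of Theorem 1

Let $\mathcal F_p$ be the set of $Z\in\Delta$ such that $Z_p$ has a one-dimensional kernel and all other $Z_q$ are positive definite. For fixed $v\neq0$, the set $\{Z\in\mathcal F_p:Z_pv=0\}$ is nonempty and convex. It is dense in $\{Z\in\Delta:Z_pv=0\}$ and open in the affine space $\{Z\in E:Z_pv=0\}$. In particular, an admissible cometric satisfies (1) for all $Z\in E$ with $Z_pv=0$.

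### 3.1 Admissibility and the relation

If $Z_pv=0$, adding a multiple of $vv^*$ to $\xi_p$ changes neither $Z_p\xi_p$ nor $\xi_pZ_p$. It therefore changes none of $W_{qr}$, $N$, $K$. So (2) is admissible.

Both sides of (3) expand to $\sum_p\operatorname{tr}(\xi_pZ_p\xi_p)-\operatorname{Re}\operatorname{tr}M^2$.

For a unit vector $v$, at the point with $Z_p=Z_q=I/2$ we have
$$\Gamma^{c,A,B}_Z(\iota_p(vv^*))=\tfrac14(c_{pq}+v^*Av).\tag{7}$$
If $\Gamma^{c,A,B}=0$, it follows that all $c_{pq}$ equal one number $s$, and that $A=-sI$. By (3), $B(K)=-\frac s2\|K\|^2$.

Every element of $\mathfrak k$ has zero diagonal in some orthonormal basis. It is then of the form $[x,\xi]$, with $x$ diagonal with distinct entries. So $K$ takes every value in $\mathfrak k$, and (3) is the only relation.

From now on, let $\Gamma$ be any admissible cometric.

### 3.2 The case $m=2$

Write points as $(x,I-x)$ and covectors as $(\xi,0)$. Then $N=\xi(x-x^2)\xi$ and $K=[x,\xi]$. Admissibility means that $\Gamma_x(vv^*,\cdot)=0$ whenever $xv=0$ or $xv=v$.

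The matrices $vv^*$ span $H$, so $\Gamma_0=0$. Scaling $x$ shows that the linear part of $\Gamma_x$ satisfies the hypothesis of Lemma 6. After subtracting the corresponding $\operatorname{tr}(AN)$, we may assume that $\Gamma_x$ is homogeneous of degree two in $x$.

If $xv=\lambda v$ with $\lambda\ne0$, then $\Gamma_x(vv^*,\cdot)=\lambda^2\Gamma_{x/\lambda}(vv^*,\cdot)=0$. Thus $\Gamma_x(vv^*,\cdot)=0$ for every eigenvector $v$ of $x$. By simultaneous diagonalization, $\Gamma_x(z,\cdot)=0$ whenever $[x,z]=0$. Proposition 7 gives $\Gamma=B(K)$.

So for $m=2$, every admissible cometric has the form $\Gamma^{0,A,B}$.

### 3.3 The case $m\ge3$

For $p\ne q$, the matrices $Z_p$ and $Z_q$ are part of an affine coordinate system on $E$. The polynomial $\Gamma_Z(\iota_p\xi,\iota_q\eta)$ has degree at most two, and vanishes both on $\{Z_p=0\}$ and on $\{Z_q=0\}$. Hence
$$\Gamma_Z(\iota_p\xi,\iota_q\eta)=-t_{pq}(Z_p,Z_q;\xi,\eta)$$
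for a four-linear form $t_{pq}$ on $H$. It satisfies
$$t_{pq}(x,y;vv^*,\eta)=0\ \text{ if }xv=0,\qquad t_{pq}(x,y;\xi,vv^*)=0\ \text{ if }yv=0.\tag{8}$$
With $t^\flat(x,y;\xi,\eta)=t(y,x;\eta,\xi)$, we also have $t_{qp}=t_{pq}^\flat$. Since $\sum_q\iota_q\eta$ is the zero covector,
$$\Gamma_Z(\iota_p\xi,\iota_p\eta)=\sum_{q\ne p}t_{pq}(Z_p,Z_q;\xi,\eta).\tag{9}$$
So the forms $t_{pq}$ determine $\Gamma$.

For $\Gamma^{0,A,B}$, these forms do not depend on $(p,q)$. For $\Gamma^{c,0,0}$ they equal $c_{pq}\tau$, where
$$\tau(x,y;\xi,\eta)=\operatorname{Re}\operatorname{tr}(y\xi x\eta),\qquad\tau^\flat=\tau.$$

*Step 1. For distinct $p,q,r$, the form $u=t_{pq}-t_{pr}$ is a multiple of $\tau$.*

Replace $(Z_q,Z_r)$ by $(Z_q+y,Z_r-y)$ in (9) and take the difference. This shows that $u$ is symmetric in $(\xi,\eta)$. By (8) and Lemma 6,
$$u(x,y;\xi,\eta)=\operatorname{Re}\operatorname{tr}(\phi(y)\xi x\eta)$$
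for a linear map $\phi:H\to H$.

If $yv=0$, take $x=I$, $\xi=\phi(y)$ and $\eta=vv^*$. Then (8) gives $\phi(y)v=0$. So $\phi(P)=\lambda(P)P$ for every rank-one orthogonal projection $P$.

Summing over an orthonormal basis shows that the range of $P$ is an eigenline of $\phi(I)$, with eigenvalue $\lambda(P)$. Every line is therefore an eigenline of $\phi(I)$, so $\lambda$ is constant and $u=\lambda\tau$.

*Step 2. Reduction to a single form.*

By Step 1, the class $s_p$ of $t_{pq}$ modulo $\mathbb R\tau$ depends only on $p$. Moreover $s_q=s_p^\flat$ for $q\ne p$. Since $m\ge3$, all the classes $s_p$ coincide.

Put $t=\frac12(t_{12}+t_{21})$, so that $t^\flat=t$. Then $t_{pq}=t+c_{pq}\tau$, and applying $\flat$ gives $c_{pq}=c_{qp}$. After subtracting $\Gamma^{c,0,0}$, we may assume that all $t_{pq}$ equal $t$.

By (9) at the point $(x,I-x,0,\dots,0)$ and by (8), the form $t(x,I-x;\xi,\eta)$ is an admissible cometric for $m=2$. Using §3.2, subtract a suitable $\Gamma^{0,A,B}$ from $\Gamma$. All $t_{pq}$ still equal a single form $t=t^\flat$, and now $t(x,I-x;\cdot,\cdot)=0$. Separating degrees gives
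$$t(x,I;\cdot,\cdot)=0,\qquad t(x,x;\cdot,\cdot)=0.$$

*Step 3. The form $t$ vanishes.*

The form $t$ is skew in $(x,y)$, and hence also in $(\xi,\eta)$, because $t=t^\flat$. It is unchanged when a multiple of $I$ is added to $x$. So (8) gives $t(x,y;vv^*,\eta)=0$ for every eigenvector $v$ of $x$.

Thus $t(x,y;\xi,\eta)=0$ whenever $[x,\xi]=0$, and in particular when $\xi=x$. It follows that $t$ is an alternating four-form that vanishes whenever two of its arguments commute.

It suffices to show that $t(P,\cdot,\cdot,\cdot)=0$ for each rank-one orthogonal projection $P$. Choose an orthonormal basis in which $P$ is the matrix unit $e_{11}$. We need only consider arguments in the spaces $H_{(1,j)}$. For $y\in H_{(1,j)}$ and $y'\in H_{(1,k)}$ with $j\ne k$,
$$t(e_{11},y,y',\cdot)=t(e_{11}+e_{jj},y,y',\cdot)-t(e_{jj},y,y',\cdot)=0,$$
because $e_{11}+e_{jj}$ commutes with $y$ and $e_{jj}$ commutes with $y'$. If all three remaining arguments lie in one space $H_{(1,j)}$, the value is zero because $\dim H_{(1,j)}\le2$.

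Hence $t=0$, and the remaining cometric is zero. ∎

## 4. Positivity

### 4.1 Proof of Theorem 2

(1) Choose $p\ne q$ with $c_{pq}=0$. Then (7) gives $A\ge0$.

In a suitable orthonormal basis, any $K_0\in\Sigma$ is a direct sum of zeros and of blocks
$$\begin{pmatrix}0&\lambda\\-\lambda&0\end{pmatrix}=\left[\begin{pmatrix}1&0\\0&0\end{pmatrix},\begin{pmatrix}0&\lambda\\\lambda&0\end{pmatrix}\right],\qquad\lambda\in\mathbb R.$$
So $K_0=[P,\zeta]$, with $P$ an orthogonal projection and $\zeta\in H$. At the point with $Z_p=P$ and $Z_q=I-P$, the covector $\iota_p\zeta$ gives
$$K=K_0,\qquad N=0,\qquad W_{rs}=0\ \text{ for }\{r,s\}\ne\{p,q\}.\tag{10}$$
Hence $B(K_0)\ge0$.

(2) Necessity follows from (1), since $\Sigma=\mathfrak k$. Sufficiency follows from $W_{pq}\ge0$ and $N\ge0$.

(3) At the point $\bar Z=(I/m,\dots,I/m)$ we have $K=0$ and
$$\Gamma_{\bar Z}(\xi)=m^{-2}\sum_{p<q}\operatorname{tr}\big((c_{pq}I+A)(\xi_p-\xi_q)^2\big).$$
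This is positive definite on covectors if $A$ is positive definite or the graph is connected. Otherwise, take $0\ne v\in\ker A$, and put $\xi_p=vv^*$ on one component of the graph and $\xi_p=0$ elsewhere. This nonzero covector has $\Gamma_{\bar Z}(\xi)=0$.

Any $Z\in\Delta^\circ$ can be written as $(1-s)Z'+s\bar Z$, with $Z'\in\Delta$ and $0<s<1$. For fixed $\xi$:

* $W_{pq}$ is bilinear in $(Z_p,Z_q)$ and nonnegative on positive semidefinite pairs;
* $\operatorname{tr}(AN)$ is concave in $Z$ and nonnegative on $\Delta$;
* $K(Z)=(1-s)K(Z')$.

Therefore
$$\Gamma_Z(\xi)\ge(1-s)^2\Gamma_{Z'}(\xi)+s^2\Gamma_{\bar Z}(\xi)\ge s^2\Gamma_{\bar Z}(\xi).$$
So positive definiteness at $\bar Z$ implies ellipticity. ∎

### 4.2 Spectral asymmetry

Let $\mathbb F=\mathbb C$. For a Hermitian matrix $S$ of any size, let $\lambda_j^+(S)$ be its $j$-th largest eigenvalue if that exists and is positive, and $0$ otherwise. Put
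$$\sigma(S)=\max_j|\lambda_j^+(S)-\lambda_j^+(-S)|.$$
Then $\sigma(S)$ depends only on the nonzero eigenvalues, and vanishes exactly when the spectrum is symmetric. By Weyl's inequality, $|\sigma(S)-\sigma(S')|\le2\|S-S'\|$.

**Lemma 8.** *For every $Z\in\Delta$ and every covector, $\sigma(\mathrm iK)\le4\sqrt R$.*

*Proof.* We use the Naimark dilation of $Z$. Let $V$ and $G$ be the $md\times d$ matrices with blocks $Z_p^{1/2}$ and $Z_p^{1/2}\xi_p$, and put $C=G-VM$. Then $V^*V=I$, $V^*C=0$ and $C^*C=N$. Consider
$$\Omega=GV^*-VG^*=VKV^*+CV^*-VC^*.$$
We have $\|\Omega-VKV^*\|^2=2\operatorname{tr}N$. The blocks of $\Omega$ are $\Omega_{pq}=Z_p^{1/2}(\xi_p-\xi_q)Z_q^{1/2}$, so $\Omega_{pp}=0$ and $\|\Omega_{pq}\|^2=W_{pq}$.

Let $\Omega'$ be obtained from $\Omega$ by setting the blocks with $p,q\ge2$ to zero. Conjugation by $\operatorname{diag}(-I,I,\dots,I)$ changes the sign of $\Omega'$, so $\sigma(\mathrm i\Omega')=0$. Also
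$$\|VKV^*-\Omega'\|\le(2\operatorname{tr}N)^{1/2}+\Big(2\sum_{2\le p<q}W_{pq}\Big)^{1/2}\le2\sqrt R.$$
Since $\sigma(\mathrm iK)=\sigma(\mathrm iVKV^*)$, the lemma follows. ∎

### 4.3 Proof of Theorem 3

(1) The compact set $\{K\in\mathfrak k:\|K\|=1,\ B(K)\le0\}$ is disjoint from $\Sigma$. By homogeneity, there is $\beta\geq0$ such that $B(K)\ge-\beta\sigma(\mathrm iK)^2$ on $\mathfrak k$. For $\lambda>16\beta$, Lemma 8 shows that $\lambda R+B(K)$ is nonnegative. It is normalized with $A=\lambda I$, so it is elliptic by Theorem 2(3).

(2) Let $B(K)=\|K\|^2-\frac53|K_{11}|^2$. Let $s$ be the operator norm of $K$, and put $\varepsilon=|\lambda_1^+(\mathrm iK)-\lambda_1^+(-\mathrm iK)|$. Then $\|K\|^2\ge s^2+(s-\varepsilon)^2$ and $|K_{11}|\le s$. By Lemma 8,
$$B(K)\ge\tfrac13(s-3\varepsilon)^2-2\varepsilon^2\ge-32R.$$
So $32R+B(K)$ is nonnegative, and it is elliptic by Theorem 2(3). On the other hand,
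$$B\big(\mathrm i\operatorname{diag}(2,-1,-1,0,\dots,0)\big)=6-\tfrac{20}3<0.$$
Normalizing a member of Li's cone by (3) adds a nonnegative multiple of $\|K\|^2$ to its quadratic form, which therefore stays nonnegative. By uniqueness of the normalized parameters, our cometric lies outside Li's cone.

(3) Consider the following problem. Given $w\in\mathbb Z^{2k}\setminus\{0\}$, is there a $k$-element set $U\subset\{1,\dots,2k\}$ with $w\cdot\mathbf 1_U=0$?

This problem is NP-hard. Indeed, given positive integers $n_1,\dots,n_k$ forming an instance of PARTITION [GJ], append $k$ zeros and put $w_i=2kn_i-\sum_jn_j$.

Given $w$, set $d=3k$, $\omega=|w|^2$ and $\Lambda=1600(k\omega)^3$. For $S=\mathrm iK$, let $u\in\mathbb R^{2k}$ consist of the first $2k$ diagonal entries of $S$. Put $\theta=k^{-1}\sum_iu_i$ and $S_0=\operatorname{diag}(u,-\theta,\dots,-\theta)$. Define
$$\Gamma=\Lambda\big(R+\|S-S_0\|^2\big)+(w\cdot u)^2+\omega\big(|u|^2-k\theta^2\big)-\tfrac14\theta^2.$$
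This has the form (2), with rational parameters computable in polynomial time. We claim that it is nonnegative exactly when no such set $U$ exists.

If $U$ exists, then $S=\operatorname{diag}(\mathbf 1_U,-1,\dots,-1)$ has symmetric spectrum. By (10) with $(p,q)=(1,2)$, it is attained at a point and covector with $R=0$. There $\Gamma=-\frac14$.

Suppose that no $U$ exists, but $\Gamma_Z(\xi)<0$ for some $Z\in\Delta$ and some $\xi$. Then $\theta\ne0$, and we rescale $\xi$ so that $\theta=1$. It follows that
$$\Lambda\big(R+\|S-S_0\|^2\big)<k\omega+\tfrac14\le\tfrac54k\omega.$$
By Lemma 8 and Cauchy–Schwarz,
$$\sigma(S_0)\le4\sqrt R+2\|S-S_0\|\le\sqrt{25k\omega/\Lambda}=\frac1{8k\omega}.$$
Since $\lambda_k^+(-S_0)\ge1$, there is a $k$-element set $U$ on which $u_i\ge1-\frac1{8k\omega}$. With $e=u-\mathbf 1_U$ we get
$$\omega(|u|^2-k)=\omega|e|^2+2\omega\sum_{i\in U}e_i\ge\omega|e|^2-\tfrac14.$$
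Since $w\cdot\mathbf 1_U$ is a nonzero integer,
$$(w\cdot u)^2+\omega|e|^2\ge(w\cdot u)^2+(w\cdot e)^2\ge\tfrac12(w\cdot\mathbf 1_U)^2\ge\tfrac12.$$
Hence $\Gamma_Z(\xi)\ge\frac12-\frac14-\frac14=0$, a contradiction. ∎

## 5. Processes and reversible measures

### 5.1 Preliminaries

Let $\Gamma=\Gamma^{c,A,B}$. The covector $d\log D_p=\iota_pZ_p^{-1}$ has $M=I$ and $K=0$. Polarizing (2) gives
$$\Gamma_Z(\iota_pZ_p^{-1},\xi)=\sum_{q\ne p}\operatorname{tr}\Big(\big(c_{pq}Z_q+\tfrac12(AZ_q+Z_qA)\big)(\xi_p-\xi_q)\Big).$$
That is, $\nabla^\Gamma\log D_p=X_p$. So every admissible cometric satisfies the boundary equation.

At a point of $\mathcal F_p$ with $\ker Z_p=\mathbb Fv$, the differential $dD_p$ is a positive multiple of $\iota_p(vv^*)$. By the density noted in §3, this has two consequences. First, the boundary equation implies (1). Second,
$$Y\text{ is inward}\iff YD_p\ge0\text{ on }\mathcal F_p\text{ for every }p.\tag{11}$$

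From (4) we get
$$X_qD_p=-(d\,c_{pq}+\operatorname{tr}A)D_p\qquad(q\ne p).\tag{12}$$
Consequently
$$L_0D_p=\operatorname{div}(D_pX_p)-\sum_qX_qD_p=D_p\operatorname{div}X_p-\sum_{q\ne p}X_qD_p\in\mathbb R\,D_p.\tag{13}$$

Call a polynomial operator $L$ *Markov* if $e^{tL}f\ge0$ on $\Delta$ for all $t\ge0$ and all polynomials $f$ that are nonnegative on $\Delta$. The following lemma collects standard arguments.

**Lemma 9.**

1. *A polynomial operator generates a diffusion on $\Delta$ if and only if it is Markov.*
2. *Sums and coefficientwise limits of Markov operators are Markov.*
3. *The forward flow of an inward field preserves $\Delta$. In particular, inward fields are Markov.*
4. *Let $L$ be a polynomial operator with nonnegative cometric. If $L$ is symmetric on polynomials for a probability measure $\mu$ with support $\Delta$, then $L$ is Markov.*

*Proof.* (1) Necessity is clear. If $L$ is Markov, then $e^{tL}$ is a contraction for the supremum norm on $\Delta$, because $e^{tL}1=1$. By density it extends to a Feller semigroup.

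For $f_Z=\|\cdot-Z\|^4$ we have $f_Z(Z)=Lf_Z(Z)=0$. So $e^{tL}f_Z(Z)=O(t^2)$ uniformly in $Z\in\Delta$, and Kolmogorov's criterion gives continuous paths.

(2) Use the Lie product formula and the continuity of the matrix exponential on each space of polynomials of bounded degree.

(3) Replace $Y$ by $Y+\varepsilon(\bar Z-Z)$ with $\varepsilon>0$. Then $v^*Z_pv$ has strictly positive derivative at every point of $\Delta$ with $Z_pv=0$ and $v\neq0$. So a trajectory starting in $\Delta^\circ$ has no first hitting time of the boundary. Let $\varepsilon\to0$ and use continuity in the initial point.

(4) Consider the form $\mathcal E(f,g)=\int\Gamma(f,g)\,d\mu$ on restrictions to $\Delta$ of smooth functions on $E$. It equals $-\int fLg\,d\mu$ for polynomials, and hence in general by $C^2$ approximation. So it is closable. It is Markovian because $\Gamma(\psi(f),\psi(f))=\psi'(f)^2\Gamma(f,f)$.

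The closure of a closable Markovian form is a Dirichlet form, and its semigroup preserves positivity [FOT, Theorems 3.1.1 and 1.4.1]. The generator of this semigroup extends $L$, so the semigroup agrees with $e^{tL}$ on polynomials. Finally, a polynomial that is nonnegative $\mu$-almost everywhere is nonnegative on $\Delta$. ∎

**Lemma 10.** *If $\Gamma$ is admissible and all $a_p>0$, then $L_a$ is symmetric on polynomials in $L^2(\mu_a)$.*

*Proof.* On $\Delta^\circ$ we have $L_af=\rho_a^{-1}\operatorname{div}(\rho_a\nabla^\Gamma f)$. If all $a_p\ge2$, then $\rho_a$ is $C^1$ on $\Delta$ and vanishes on the boundary. The divergence theorem then gives
$$\int_\Delta g\,(L_af)\,\rho_a\,dZ=-\int_\Delta\Gamma(f,g)\,\rho_a\,dZ$$
for all polynomials $f,g$. Both sides are holomorphic in $a$ on $\{\operatorname{Re}a_p>0\text{ for all }p\}$, so the identity holds throughout this set. ∎

### 5.2 Proof of Theorem 4

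*Sufficiency.* Let $\Gamma^{c,A,B}$ be nonnegative. By Lemmas 10 and 9(4), $L_a$ is Markov when all $a_p>0$. Letting $a\to0$ shows that $L_0$ is Markov. By Lemma 9(2) and (3), so is $L_0+Y$ for every inward $Y$.

*Necessity.* As in [FL], we use the positive maximum principle. If $L$ is Markov, and a polynomial $f\ge0$ on $\Delta$ vanishes at $Z\in\Delta$, then $Lf(Z)\ge0$.

Taking $f=\ell^2$, with $\ell$ affine and $\ell(Z)=0$, shows that $\Gamma$ is nonnegative.

Suppose that $Z_pv=0$, and let $\ell(Z')=v^*Z'_pv$. Taking $f=\ell(1-s\ell)^2$ gives $L\ell(Z)-4s\,\Gamma(\ell,\ell)(Z)\ge0$ for all real $s$. So $\Gamma(\ell,\ell)(Z)=0$, and (1) follows by Cauchy–Schwarz. By Theorem 1, $\Gamma=\Gamma^{c,A,B}$.

Now $Y=L-L_0$ is an affine vector field. Taking $f=D_p$ and using (13) gives $YD_p=LD_p\ge0$ on $\mathcal F_p$. By (11), $Y$ is inward. ∎

### 5.3 Proof of Theorem 5

The listed pairs are polynomial models by Lemma 10.

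Conversely, let $(\Gamma,\mu)$ be a polynomial model, with density $e^\varphi$ and operator $L$. By Lemma 9 and Theorem 4, $\Gamma=\Gamma^{c,A,B}$, which we take normalized. The vector field
$$Y=\nabla^\Gamma\varphi=L-\operatorname{div}\nabla^\Gamma$$
is affine. We must show that $\mu$ is a matrix Dirichlet measure.

*Step 1. The ratio $r_p=YD_p/X_pD_p$ is constant on $\mathcal F_p$.*

The set $\mathcal F_p$ is a real-analytic hypersurface. It is connected, being the union of the conjugates of a convex set under the connected group $SO(d)$ or $U(d)$.

On $\mathcal F_p$, the function $X_pD_p$ is a positive multiple of
$$v^*Av+\sum_{q\ne p}c_{pq}v^*Z_qv,\qquad\text{where }\ker Z_p=\mathbb Fv.$$
This is strictly positive by Theorem 2(1) and (3). So $r_p$ is analytic on $\mathcal F_p$, and it suffices to prove that it is constant on some nonempty open subset.

Since $X_p$ is transverse to $\mathcal F_p$, there are local analytic coordinates $(s,y)$ in which $X_p=\partial_s$, $\mathcal F_p=\{s=0\}$ and $\Delta^\circ=\{s>0\}$. The nonzero polynomial $\det(\Gamma^{ij})$ can be written as $s^ku(s,y)$, with $u$ analytic and $u(0,\cdot)\not\equiv0$. Restrict to a neighbourhood of a point of $\mathcal F_p$ at which $u\ne0$.

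Since $d\varphi=\Gamma^{-1}Y$, each partial derivative of $\varphi$ is there a Laurent series in $s$, with coefficients analytic in $y$. Moreover
$$\partial_s\varphi=X_p\varphi=\Gamma(\log D_p,\varphi)=\frac{YD_p}{D_p}=\frac{r_p(y)}s+\text{an analytic function}.$$
The function $\partial_{y_j}\partial_s\varphi=\partial_s\partial_{y_j}\varphi$ is the $s$-derivative of a Laurent series, so it has no $s^{-1}$ term. Hence $\partial_{y_j}r_p=0$ for all $j$.

*Step 2. Identification of the density.*

Put $a_p=r_p+1$, $\psi=\varphi-\log\rho_a$, and
$$Y'=\nabla^\Gamma\psi=Y-\sum_pr_pX_p.$$
By Step 1 and (12), $Y'D_p=0$ on $\mathcal F_p$ for every $p$. By (11), both $Y'$ and $-Y'$ are inward. So the flow $\Phi_t$ of $Y'$ is a one-parameter group of affine bijections of $\Delta$.

The affine bijections of a convex body form a compact group. Hence $\Phi_{t_j}\to\mathrm{id}$ for some sequence $t_j\to\infty$.

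For $Z\in\Delta^\circ$, the function $t\mapsto\psi(\Phi_tZ)$ is nondecreasing, because $Y'\psi=\Gamma(\psi,\psi)\ge0$. It tends to $\psi(Z)$ along $t_j$, so it is constant for $t\ge0$. Thus $\Gamma(\psi,\psi)=0$ on $\Delta^\circ$, and $\psi$ is constant by ellipticity.

The density of $\mu$ is therefore proportional to $\rho_a$. Integrability forces all $a_p>0$. ∎

## References

* [BOZ] D. Bakry, S. Orevkov, M. Zani, *Orthogonal polynomials and diffusion operators*, Ann. Fac. Sci. Toulouse Math. 30 (2021).
* [CFMT] C. Cuchiero, D. Filipović, E. Mayerhofer, J. Teichmann, *Affine processes on positive semidefinite matrices*, Ann. Appl. Probab. 21 (2011); arXiv:0910.0137.
* [CKMT] C. Cuchiero, M. Keller-Ressel, E. Mayerhofer, J. Teichmann, *Affine processes on symmetric cones*, J. Theoret. Probab. 29 (2016); arXiv:1112.1233.
* [CLS] C. Cuchiero, M. Larsson, S. Svaluto-Ferro, *Polynomial jump-diffusions on the unit simplex*, Ann. Appl. Probab. 28 (2018), 2451–2500.
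* [D] Y. Doumerc, *Matrices aléatoires, processus stochastiques et groupes de réflexions*, PhD thesis, Toulouse, 2005.
* [FL] D. Filipović, M. Larsson, *Polynomial diffusions and applications in finance*, Finance Stoch. 20 (2016); arXiv:1404.0989.
* [FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
* [GJ] M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
* [K] T. Kuijper, *Jacobi polynomials on the simplex of Hermitian matrices and zonal spherical functions on partial flag manifolds*, arXiv:2607.25760.
* [Li] S. Li, *Matrix Dirichlet processes*, Ann. Inst. H. Poincaré Probab. Statist. 55 (2019), 909–940. Section numbers refer to arXiv:1612.04472.
* [LP] M. Larsson, S. Pulido, *Polynomial diffusions on compact quadric sets*, Stochastic Process. Appl. 127 (2017); arXiv:1511.03554.
* [MNN] V. Matveev, A. K. Nguyen, Y. Nikolayevsky, *Quadratic Killing tensors on classical Lie groups are decomposable*, arXiv:2607.04208.
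* [NN] A. K. Nguyen, Y. Nikolayevsky, *Quadratic Killing tensors on some symmetric spaces of higher rank*, arXiv:2607.25075.
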